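\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\BB{\mathbb{B}}
\def\F{\mathcal{F}}
\def\X{\mathcal{X}}
\def\D{\mathcal{D}}
\def\NN{\mathcal{N}}
\def\L{\mathscr{L}}
\def\e{\mathbf{e}}
\def\eps{\varepsilon}
\def\div{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\osym}{\overset{\mathtt{sym}}{\otimes}}

\begin{document}

\title{Diffusion-approximation in randomly forced kinetic equations:\\ a proof by tensor powers}
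\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Debussche and Vovelle states that the density of a linear Boltzmann or Fokker-Planck equation, driven by a strong and rapidly mixing random force, converges to the solution of a stochastic drift-diffusion equation. We give a short proof. One explicit test-function, quadratic in the velocities of $n$ particles, yields both tightness and all the moments of the limit, and these moments determine its law. Counterexamples show that the original statement must be amended in its drift (for some non-reversible forces) and in its topology (in dimension at least two). We recover the original topology in every dimension for data bounded in a weighted $L^2$ space.
\end{abstract}

{\bf Keywords:} diffusion-approximation, kinetic equation, method of moments\medskip

{\bf MSC Number:} 35Q20 (35R60 60H15 60F17)

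\tableofcontents

\section{Introduction}

\subsection{Kinetic equations}

Let $\T^N=\R^N/\mathbb{Z}^N$ and $\eps\in(0,1]$. The object of this paper is the equation
\begin{equation}\label{kin}
\partial_t f+\eps v\cdot\nabla_x f+\bar E_t(x)\cdot\nabla_v f=Qf,\qquad f_0=f^\eps_{\mathrm{in}},\qquad x\in\T^N,\ v\in\R^N.
\end{equation}
Write $\rho(f)=\int f\,dv$, and let $M$ be the standard Gaussian density on $\R^N$. The collision operator is of linear Boltzmann (LB) or Fokker-Planck (FP) type:
\[
Q_{\mathrm{LB}}f=\rho(f)M-f,\qquad Q_{\mathrm{FP}}f=\div_v(\nabla_vf+vf).
\]
We put $b=2$ in the LB case and $b=1$ in the FP case. The force $(\bar E_t)$ is a bounded, centered, stationary Markov process, mixing in the sense of Definition~\ref{def:mix}. The problem, studied in \cite{DV}, is to find the limit as $\eps\to0$ of
\[
\rho^\eps_t=\rho(f^\eps_t),\qquad f^\eps_t=f_{t/\eps^2}.
\]

\subsection{Trajectories}\label{sec:traj}

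Fix a path of the force. The mild solution $f\in C(\R_+;L^1)$ of \eqref{kin} has the following classical description, which is all we use about it. Let a particle move according to $\dot X_t=\eps V_t$. In the FP case,
\[
dV_t=(\bar E_t(X_t)-V_t)\,dt+\sqrt2\,dB_t,
\]
with $B$ a Brownian motion. In the LB case, $\dot V_t=\bar E_t(X_t)$, except at the times of a Poisson process of rate one, at which $V$ is redrawn with law $M$. These times cut $\R_+$ into \emph{flights}. By \emph{collision noise} we mean $B$, or the Poisson times and the redrawn velocities. It is independent of the force. If $(X_0,V_0)$ has density $f^\eps_{\mathrm{in}}$, then $(X_t,V_t)$ has density $f_t$. Data whose mass is not one are handled by linearity.

It follows that $f_t^{\otimes n}$ is the density of $n$ particles that feel the same force and have independent collision noises. Our proof rests on this remark. A monomial of degree $n$ in $\rho^\eps$ is a \emph{linear} functional of $f^{\otimes n}$, and the correctors of a linear functional can be written down by hand.

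\subsection{Main result}

\paragraph{Notation.}
Let $E_t(\e)$ be the force started from the field $\e$, and set
\[
R_\lambda(\e)=\int_0^\infty e^{-\lambda t}\,\E E_t(\e)\,dt\quad(\lambda\ge0),\qquad G(\e)=R_0(\e)-R_1(\e).
\]
By the resolvent identity, $G$ is the map written $R_1R_0$ in \cite{DV}. With $u\osym w=u\otimes w+w\otimes u$, define
\begin{align}
K_\sharp&=\mathrm{Id}+\tfrac12\E\big[\bar E_0\osym\big(R_0(\bar E_0)+(b-1)R_1(\bar E_0)\big)\big],\label{K}\\
\Theta&=\div K_\sharp-\Gamma,\qquad \Gamma=\E\big[(\bar E_0\cdot\nabla)G(\bar E_0)\big],\label{Theta}\\
H(x,y)&=\tfrac12\E\big[R_0(\bar E_0)(x)\otimes\bar E_0(y)+\bar E_0(x)\otimes R_0(\bar E_0)(y)\big].\label{H}
\end{align}
Let $S$ be the operator with kernel $H$ on $L^2(\T^N;\R^N)$, and let $W$ be a cylindrical Wiener process on that space. The limit equation is
\begin{equation}\label{spde}
d\rho=\div(K_\sharp\nabla\rho+\Theta\rho)\,dt+\sqrt2\,\div(\rho\,S^{1/2}dW),\qquad\rho_0=\rho_{\mathrm{in}}.
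\end{equation}
As in \cite{DV}, a \emph{weak-$L^1$ martingale solution} is an adapted process on some stochastic basis carrying $W$, with paths in $C([0,T];H^{-1}(\T^N))$, which satisfies \eqref{spde} in the sense of distributions and obeys $\sup_t\|\rho_t\|_{L^1}\le\|\rho_{\mathrm{in}}\|_{L^1}$ almost surely. Finally, let
\[
\|f\|_*^2=\iint(1+|v|)^{N+3}f^2\,dx\,dv .
\]

\begin{theorem}\label{th:main}
Let $(\bar E_t)$ be a mixing force field, let $Q=Q_{\mathrm{LB}}$ or $Q_{\mathrm{FP}}$, and let $T>0$. Assume that $f^\eps_{\mathrm{in}}\ge0$ and
\begin{equation}\label{data}
\sup_\eps\iint(1+|v|^3)f^\eps_{\mathrm{in}}\,dx\,dv<\infty,\qquad\rho(f^\eps_{\mathrm{in}})\to\rho_{\mathrm{in}}\ \text{ in }L^2(\T^N).
\end{equation}
\begin{enumerate}
\item[(i)] Equation \eqref{spde} has a weak-$L^1$ martingale solution $\rho$, unique pathwise and in law. Its paths lie in $C([0,T];L^2(\T^N))$, and $\rho^\eps\to\rho$ in law in $C([0,T];H^{-\sigma}(\T^N))$ for every $\sigma>N/2$.
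\item[(ii)] If moreover $\sup_\eps\|f^\eps_{\mathrm{in}}\|_*<\infty$, the convergence holds for every $\sigma>0$.
\end{enumerate}
\end{theorem}

\begin{remark}[The original statement]\label{rk:original}
Part (i) is the main theorem of \cite{DV}, with three amendments. Appendix~\ref{app} shows that the statement is false if any one of them is omitted.
\begin{enumerate}
\item The bound on the third moments is uniform in $\eps$. The proof in \cite{DV} uses this, although the statement does not mention it.
\item Convergence is asserted in \cite{DV} for $\sigma=1$, under \eqref{data} alone. For $N=1$ this is contained in (i). For $N\ge2$, the density $\rho^\eps$ need not even take values in $H^{-1}$. (The tightness argument of \cite{DV} uses $L^1$ bounds in place of $L^2$ bounds.) In the LB case, the range $\sigma>N/2$ is optimal for every $N$. Part (ii) restores $\sigma=1$ in every dimension, for instance when $f^\eps_{\mathrm{in}}=\rho^\eps_{\mathrm{in}}M$. In the FP case, \eqref{data} alone does not give $\sigma=1$ for $N\ge8$, and we do not decide whether it does for $2\le N\le7$.
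\item Expanding \eqref{Theta}, with $R_1$ and $G$ evaluated at $\bar E=\bar E_0$, gives
\begin{equation}\label{ThetaD}
\Theta=\frac b2\div\E\big[R_1\osym\bar E\big]+\E\big[G\div\bar E\big]+\Theta',\qquad
\Theta'_j=\frac12\sum_i\partial_i\E\big[G_i\bar E_j-\bar E_iG_j\big].
\end{equation}
The term $\Theta'$ is present in the limit generator as first computed in \cite{DV}, and is lost when the diffusion matrix is symmetrized. It vanishes if $N=1$, if the force is reversible, or if its law is invariant under spatial translations.
\end{enumerate}
\end{remark}

\begin{remark}[Earlier proofs]
The proof in \cite{DV} treats $(f^\eps_t,\bar E_{t/\eps^2})$ as a Markov process in infinite dimension. It finds the invariant measures of the equation with $\eps=0$, solves Poisson equations for nonlinear functionals of $f$, represents the limit martingale as a stochastic integral, and obtains uniqueness from the regularity theory of backward SPDEs. Related models are treated along similar lines in \cite{CV,DRV}; see also \cite{DHM} for fluids.

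None of these steps is needed here. The only asymptotic computation for part (i) is Proposition~\ref{prop:key}. Apart from It\^o calculus, we quote three textbook results, each stated where it is used: Aldous' criterion, Schauder's theorem, and the existence of solutions to coercive linear SPDEs.
\end{remark}

\begin{remark}[Origin of the tools]
Perturbed test-functions are due to Papanicolaou, Stroock and Varadhan \cite{PSV}. Approximate correctors and perturbed Lyapunov functions are classical as well \cite{EK,Kushner}. The first corrector, the positivity identity \eqref{pos} and the use of Aldous' criterion already appear in \cite{DV}. The study of random flows and their limits through $n$-point motions is developed by Kunita \cite{Kunita}; see \cite{LR,MX} for measure-valued versions. Uniqueness by duality of moments goes back to Dawson and Hochberg \cite{DH}.

The closest use of such ideas that we know of is by Fannjiang \cite{Fa}, who identifies a white-noise limit of passive scalars through its $n$-point correlations. In the present paper the tensor powers are taken before the limit, which is what makes the correctors explicit.

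Part (ii) comes from a uniform $L^2$ bound on $\rho^\eps$, an estimate reported as missing in \cite{DV}. The Riccati equation used to prove it is familiar from the study of caustics for inertial particles \cite{FFS}.
\end{remark}

The paper is organized as follows. Section~\ref{sec:mix} contains the hypotheses on the force and three short lemmas. Part (i) of Theorem~\ref{th:main} is proved in Section~\ref{sec:DA}. Section~\ref{sec:L2} serves only for the complement (ii), and Appendix~\ref{app} contains the counterexamples.

\section{Mixing force field}\label{sec:mix}

Let $F=H^m(\T^N;\R^N)$ with $m>N/2+2$, so that $F\subset C^2$. Every integer $m>N+1$ is allowed. Let $\BB$ be the closed ball of $F$ with center $0$ and radius $\mathtt R$.

\begin{definition}\label{def:mix}
Consider a homogeneous c\`adl\`ag Markov process $(E_t(\e))_{t\ge0}$ on $\BB$, where $\e$ is the starting point. A stationary version $(\bar E_t)$ of it is a \emph{mixing force field} if $\E\bar E_0=0$ and if there is a non-increasing integrable function $\gamma\colon\R_+\to\R_+$ with the following property: for each $\e\in\BB$, the processes $E(\e)$ and $\bar E$ can be coupled so that
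\begin{equation}\label{coupling}
\E\|E_t(\e)-\bar E_t\|_F\le\gamma(t),\qquad t\ge0.
\end{equation}
\end{definition}

These conditions are among those of \cite{DV}. The further bounds assumed there on the generator of the force are not needed. We denote by $(\mathtt P_t)$ the semi-group of the force and by $(\F_t)$ the filtration of $\bar E$.

\subsection{Resolvents and averaging}

By \eqref{coupling} and the centering,
\begin{equation}\label{mean}
\|\E E_t(\e)\|_F\le\gamma(t).
\end{equation}
Hence $\e\mapsto R_\lambda(\e)$ is bounded from $\BB$ to $F$ for every $\lambda\ge0$.

Let $h,k$ be bounded measurable maps from $\BB$ to a separable Banach space $\X$. We write $Ah=k$ to mean that $\mathtt P_th=h+\int_0^t\mathtt P_sk\,ds$ for all $t$. For $\lambda>0$, put $R_\lambda h=\int_0^\infty e^{-\lambda t}\mathtt P_th\,dt$. The identity $\mathtt P_tR_\lambda h=e^{\lambda t}\int_t^\infty e^{-\lambda s}\mathtt P_sh\,ds$ gives
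\begin{equation}\label{AR}
AR_\lambda h=\lambda R_\lambda h-h .
\end{equation}
For $h(\e)=\e$, this holds for $\lambda=0$ too, by \eqref{mean}.

\begin{lemma}[Product rule]\label{lem:product}
Let $Ah=k$. Let $\ell_t,\ell'_t$ be progressively measurable linear forms on $\X$, bounded in norm on bounded time intervals, such that $\ell_t(u)=\ell_0(u)+\int_0^t\ell'_s(u)\,ds$ for all $u\in\X$. Then
\[
\ell_t(h(\bar E_t))-\int_0^t\big[\ell'_s(h(\bar E_s))+\ell_s(k(\bar E_s))\big]ds
\]
is an $(\F_t)$-martingale.
\end{lemma}

\begin{proof}
Write $h_t=h(\bar E_t)$ and $k_t=k(\bar E_t)$. For $s\le t$ we have $\ell_t(h_t)=\ell_s(h_t)+\int_s^t\ell'_r(h_t)\,dr$. By the Markov property, $h_t$ and $h_r+\int_r^tk_\tau d\tau$ have the same conditional expectation given $\F_r$. So, given $\F_s$, the variable $\ell_t(h_t)$ has the same conditional expectation as
\[
\ell_s(h_s)+\int_s^t\ell'_r(h_r)\,dr+\int_s^t\ell_s(k_\tau)\,d\tau+\int_s^t\!\!\int_r^t\ell'_r(k_\tau)\,d\tau\,dr .
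\]
By Fubini's theorem, the last two terms add up to $\int_s^t\ell_\tau(k_\tau)\,d\tau$.
\end{proof}

\begin{lemma}[Averaging]\label{lem:average}
Let $q\colon F\times F\to\X$ be bilinear and bounded, and let $\lambda\ge0$. Put $g(\e)=q(\e,R_\lambda(\e))$ and $\bar g=\E g(\bar E_0)$. Then $\eps R_\eps(g-\bar g)\to0$ in $\X$ as $\eps\to0$, uniformly on $\BB$.
\end{lemma}

\begin{proof}
The Markov property and stationarity give
\[
\mathtt P_tg(\e)-\bar g=\int_0^\infty e^{-\lambda s}\Big(\E q(E_t(\e),E_{t+s}(\e))-\E q(\bar E_t,\bar E_{t+s})\Big)ds .
\]
Each expectation is $O(\gamma(s))$: condition at time $t$ and use \eqref{mean}. Their difference is $O(\gamma(t))$ by \eqref{coupling}. Thus $\|\mathtt P_tg(\e)-\bar g\|\le C\int_0^\infty\min(\gamma(s),\gamma(t))\,ds$, which tends to $0$ as $t\to\infty$. It remains to integrate against $\eps e^{-\eps t}dt$.
\end{proof}

\subsection{Covariance}

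Let $(e_k)$ be the real trigonometric orthonormal basis of $L^2(\T^N;\R^N)$. It is orthogonal in $F$.

\begin{lemma}\label{lem:cov}
The operator $S$ is symmetric and non-negative. The fields $\zeta_k=S^{1/2}e_k$ satisfy
\[
\sum_k\|\zeta_k\|_F^2<\infty,\qquad H(x,y)=\sum_k\zeta_k(x)\otimes\zeta_k(y),\qquad K_\sharp(x)\ge\mathrm{Id}+H(x,x).
\]
\end{lemma}

\begin{proof}
Symmetry is clear. For $\Lambda\in F^*$ and $\lambda>0$, stationarity gives
\begin{equation}\label{pos}
\E\big[\Lambda(\bar E_0)\Lambda(R_\lambda(\bar E_0))\big]=\int_0^\infty e^{-\lambda t}\E\big[\Lambda(\bar E_0)\Lambda(\bar E_t)\big]dt=\lambda\,\E\Big(\int_0^\infty e^{-\lambda t}\Lambda(\bar E_t)\,dt\Big)^2 .
\end{equation}
The left-hand side is therefore non-negative, also for $\lambda=0$ by continuity. The choice $\lambda=0$, $\Lambda=\<\cdot,u\>$ gives $\<Su,u\>\ge0$. The choice $\lambda=1$, $\Lambda(\e)=\e(x)\cdot w$ gives the inequality on $K_\sharp$, since $b\ge1$. Next, by Parseval's identity,
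\[
\sum_k\|\zeta_k\|_F^2=\sum_{j,k}\|e_j\|_F^2\<S^{1/2}e_k,e_j\>^2=\sum_j\|e_j\|_F^2\<Se_j,e_j\>=\E\<\bar E_0,R_0(\bar E_0)\>_F<\infty .
\]
Hence $\sum_k\zeta_k(x)\otimes\zeta_k(y)$ is a continuous kernel of $S$, and it coincides with $H$.
\end{proof}

\section{Diffusion-approximation}\label{sec:DA}

For $n\ge1$, put $d=nN$ and write $x=(x^1,\dots,x^n)\in\T^d$, $v=(v^1,\dots,v^n)\in\R^d$. Define
\begin{equation}\label{Ln}
L_n\xi=\sum_i\big(K_\sharp(x^i):\nabla_{x^i}^2\xi+\Gamma(x^i)\cdot\nabla_{x^i}\xi\big)+\sum_{i\ne j}H(x^i,x^j):(\nabla_{x^i}\otimes\nabla_{x^j})\xi .
\end{equation}
The coefficients of $L_n$ are of class $C^1$. By Lemma~\ref{lem:cov}, the block matrix $(H(x^i,x^j))_{i,j}$ is non-negative, and the second-order part of $L_n$ has a matrix at least $\mathrm{Id}_d$. For a path $\mu$ of measures on $\T^N$ and $\xi\in C^2(\T^d)$, set
\[
\NN^\xi_t(\mu)=\<\mu_t^{\otimes n},\xi\>-\int_0^t\<\mu_s^{\otimes n},L_n\xi\>\,ds .
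\]
The proof has three steps.
\begin{enumerate}
\item \textbf{Perturbed test-function.} Each $\NN^\xi(\rho^\eps)$ is a martingale up to a uniformly small error.
\item \textbf{Tightness.} This follows from the cases $n=1$ and $n=2$.
\item \textbf{Identification.} Given $\mu_0$, the martingale property of all the $\NN^\xi(\mu)$ determines the moments of $\mu$, and the solution of \eqref{spde} has this property.
\end{enumerate}

\subsection{Bounds on the moments}

In the FP case, $|V_t|\le|V_0|+\mathtt R+\sqrt2\,|\int_0^te^{s-t}dB_s|$. In the LB case, $|V_t|\le|V_0|+|w_t|+\mathtt R\theta_t$, where $w_t$ is the last velocity drawn ($0$ if there is none) and $\theta_t$ is the age of the current flight, so that $\P(\theta_t>r)\le e^{-r}$. With \eqref{data}, we get for every path of the force
\begin{equation}\label{moments}
\iint(1+|v|^3)f_t\,dx\,dv\le C,
\end{equation}
where $C$ is deterministic and independent of $t$ and $\eps$. In particular, $\rho^\eps$ takes its values in the set $\mathcal M$ of non-negative measures on $\T^N$ of mass at most $C$.

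\subsection{Perturbed test-function}

Let $\bar E^\eps_t=\bar E_{t/\eps^2}$ and $\F^\eps_t=\F_{t/\eps^2}$.

\begin{proposition}\label{prop:key}
For $n\ge1$ and $\xi\in C^\infty(\T^{nN})$, there are deterministic numbers $\eta_\eps\to0$ such that, for all $0\le s\le t$,
\begin{equation}\label{key}
\Big|\E\big[\NN^\xi_t(\rho^\eps)-\NN^\xi_s(\rho^\eps)\,\big|\,\F^\eps_s\big]\Big|\le\eta_\eps(1+t-s)\quad\text{a.s.}
\end{equation}
\end{proposition}

\begin{proof}
We identify a vector field $u$ on $\T^N$, such as $\e$, $R_\lambda(\e)$ or $G(\e)$, with the field $(u(x^1),\dots,u(x^n))$ on $\T^d$.\medskip

\textbf{Step 1. The equation for $n$ particles.} Let $\X$ be the space of polynomials of degree at most two in $v\in\R^d$ with coefficients in $C^1(\T^d)$. Let $Q_n^*$ be the sum over $i$ of the adjoint of $Q$ acting on $v^i$. For $1\le\alpha,\beta\le d$, put $b_{\alpha\beta}=b$ if the coordinates $\alpha,\beta$ belong to the same particle, and $b_{\alpha\beta}=1$ otherwise. Since $Q_{\mathrm{LB}}^*\varphi=\int\varphi M\,dv-\varphi$ and $Q_{\mathrm{FP}}^*\varphi=\Delta_v\varphi-v\cdot\nabla_v\varphi$, we have in both cases
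\begin{equation}\label{Qpoly}
Q_n^*1=0,\qquad Q_n^*v_\alpha=-v_\alpha,\qquad Q_n^*(v_\alpha v_\beta)=\frac2{b_{\alpha\beta}}(\delta_{\alpha\beta}-v_\alpha v_\beta).
\end{equation}
For a fixed path of the force and $\varphi\in\X$, It\^o's formula for $n$ independent particles gives, in integrated form,
\[
\frac d{dt}\<f_t^{\otimes n},\varphi\>=\<f_t^{\otimes n},\eps v\cdot\nabla_x\varphi+\bar E_t\cdot\nabla_v\varphi+Q_n^*\varphi\>.
\]
The bound \eqref{moments} provides the required integrability, and shows that both pairings are bounded linear forms on $\X$. Now let $\varphi\colon\BB\to\X$ be such that $A\varphi$ is defined. By Lemma~\ref{lem:product} and a change of time,
\begin{equation}\label{mart}
\<(f^\eps_t)^{\otimes n},\varphi(\bar E^\eps_t)\>-\int_0^t\<(f^\eps_s)^{\otimes n},\L^\eps\varphi(\bar E^\eps_s)\>\,ds
\end{equation}
is an $(\F^\eps_t)$-martingale, where
\[
\L^\eps=\eps^{-2}\L_\sharp+\eps^{-1}v\cdot\nabla_x,\qquad\L_\sharp=A+\e\cdot\nabla_v+Q_n^* .
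\]

\textbf{Step 2. The correctors.} Let $\Xi$ be the symmetric matrix with entries $b_{\alpha\beta}\partial_\alpha\partial_\beta\xi$. Define the following functions of $(\e,x)$:
\[
p=\Xi R_1(\e)+\nabla(G(\e)\cdot\nabla\xi),\qquad g=\e\cdot p,\qquad c_\eps=R_\eps(g-\bar g),
\]
where $\bar g=\E g(\bar E_0)$. Since $F\subset C^2$, the maps $p$ and $g$ are bounded from $\BB$ to $C^1$. Moreover $g$ is a sum of two functions of the type considered in Lemma~\ref{lem:average}, so
\begin{equation}\label{csmall}
\sup_{\e\in\BB}\|\eps c_\eps(\e)\|_{C^1(\T^d)}\to0 .
\end{equation}
Our test-function is $\varphi^\eps=\xi+\eps\varphi_1+\eps^2\varphi_2$, with
\[
\varphi_1=(v+R_0(\e))\cdot\nabla\xi,\qquad\varphi_2=\tfrac12\,v\cdot\Xi v+v\cdot p+c_\eps .
\]
By \eqref{AR}, we have $AR_0(\e)=(A-1)R_1(\e)=-\e$, hence $(A-1)G(\e)=-R_0(\e)$. Together with \eqref{Qpoly}, this gives $\L_\sharp\xi=0$ and $\L_\sharp\varphi_1=-v\cdot\nabla\xi$, so the singular terms of $\L^\eps\varphi^\eps$ cancel. The terms of order one are
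\begin{align*}
v\cdot\nabla_x\varphi_1&=v\otimes v:\nabla^2\xi+v\cdot\nabla(R_0(\e)\cdot\nabla\xi),\\
\L_\sharp(\tfrac12\,v\cdot\Xi v)&=\Delta\xi-v\otimes v:\nabla^2\xi+v\cdot\Xi\e,\\
\L_\sharp(v\cdot p)&=g-v\cdot\Xi\e-v\cdot\nabla(R_0(\e)\cdot\nabla\xi),\\
\L_\sharp c_\eps&=\bar g-g+\eps c_\eps .
\end{align*}
Adding them, we find
\[
\L^\eps\varphi^\eps=\Delta\xi+\bar g+\eps c_\eps+\eps v\cdot\nabla_x\varphi_2 .
\]

\textbf{Step 3. The limit operator.} From the definition of $p$ and $G=R_0-R_1$,
\[
\bar g=\sum_{\alpha,\beta}\E\Big[(\bar E_0)_\alpha\big(R_0(\bar E_0)+(b_{\alpha\beta}-1)R_1(\bar E_0)\big)_\beta\Big]\partial_\alpha\partial_\beta\xi+\Gamma\cdot\nabla\xi .
\]
Symmetrizing in $(\alpha,\beta)$ and comparing with \eqref{K} and \eqref{H}, we see that $\Delta\xi+\bar g=L_n\xi$. By \eqref{csmall}, therefore,
\[
|\varphi^\eps-\xi|+|\L^\eps\varphi^\eps-L_n\xi|\le o(1)\,(1+|v|^3),
\]
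uniformly in $(\e,x,v)$. Inserting this in the martingale \eqref{mart} and using \eqref{moments} gives \eqref{key}.
\end{proof}

\subsection{Tightness}

From now on, $\eps$ runs along an arbitrary sequence tending to $0$.

\begin{proposition}\label{prop:tight}
For $\sigma>N/2$, the sequence $(\rho^\eps)$ is tight in $C([0,T];H^{-\sigma})$. Every limit point $\mu$ takes its values in $\mathcal M$ and starts from $\rho_{\mathrm{in}}$. For all $n$ and all smooth $\xi$, the process $\NN^\xi(\mu)$ is a martingale in the filtration of $\mu$.
\end{proposition}

\begin{proof}
Let $\xi\in C^\infty(\T^N)$. The process $y_t=\<\rho^\eps_t,\xi\>$ is continuous and bounded by a constant. Apply \eqref{key} to $\xi\otimes\xi$ and to $\xi$ in the identity
\[
(y_t-y_s)^2=(y_t^2-y_s^2)-2y_s(y_t-y_s).
\]
For $\delta\le1$, this gives $\E[(y_{s+\delta}-y_s)^2|\F^\eps_s]\le C\delta+o(1)$ as $\eps\to0$, with a deterministic right-hand side that does not depend on $s$. Hence
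\[
\E(y_{\tau_\eps+\delta_\eps}-y_{\tau_\eps})^2\to0
\]
for all constants $\delta_\eps\to0$ and all stopping times $\tau_\eps\le T$ with finitely many values. Aldous' criterion \cite[Theorem~1]{Al} says that uniformly bounded processes with this property are tight in $D([0,T])$. Being continuous, ours are tight in $C([0,T])$.

Thus each Fourier coefficient of $\rho^\eps$ is tight in $C([0,T])$. These coefficients are bounded by the mass, and $\sum_{k\in\mathbb Z^N}(1+|k|)^{-2\sigma}<\infty$. So the tails of the Fourier series are small in $H^{-\sigma}$, uniformly in $t$, $\eps$ and $\omega$, and tightness follows.

The set $\mathcal M$ is compact in $H^{-\sigma}$, which induces on it the weak topology of measures. Hence $\NN^\xi_t$ is bounded and continuous on $C([0,T];\mathcal M)$. If $\Phi$ is a bounded continuous function of the path up to time $s$, then \eqref{key} gives in the limit $\E[(\NN^\xi_t(\mu)-\NN^\xi_s(\mu))\Phi(\mu)]=0$.
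\end{proof}

\subsection{The hierarchy of moments}

\begin{definition}
An adapted, weakly continuous process $(\mu_t)_{t\le T}$ of signed measures on $\T^N$ \emph{solves the hierarchy} if $\sup_t\|\mu_t\|_{TV}$ has moments of all orders and $\NN^\xi(\mu)$ is a martingale for all $n\ge1$ and $\xi\in C^\infty(\T^{nN})$.
\end{definition}

By density, the martingale property then holds for all $\xi\in C^2$.

We use Schauder's theorem \cite[Chapter~IV, Theorem~5.1]{LSU} in the following form. Fix $\alpha\in(0,1)$. If $L$ is uniformly elliptic on a torus, with $C^\alpha$ coefficients, and if $\xi\in C^{2+\alpha}$, then the problem $\partial_tu=Lu$, $u_0=\xi$ has a unique solution $u_t=e^{tL}\xi$ of class $C^{1+\alpha/2,2+\alpha}$ on $[0,T]$. This applies to every $L_n$.

\begin{proposition}\label{prop:dual}
Let $\mu$ solve the hierarchy, with $\mu_0$ deterministic. For $0\le t_1\le\dots\le t_k\le T$ and $\xi_1,\dots,\xi_k\in C^\infty(\T^N)$,
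\begin{equation}\label{mixed}
\E\prod_{j=1}^k\<\mu_{t_j},\xi_j\>=\Big\langle\mu_0^{\otimes k},\,e^{t_1L_k}\Big(\xi_1\otimes e^{(t_2-t_1)L_{k-1}}\big(\xi_2\otimes\cdots\otimes e^{(t_k-t_{k-1})L_1}\xi_k\big)\Big)\Big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi\in C^{2+\alpha}(\T^{nN})$, $s\le t$, and $u_r=e^{(t-r)L_n}\xi$. For $s\le r\le r'\le t$,
\[
\<\mu_{r'}^{\otimes n},u_{r'}\>-\<\mu_r^{\otimes n},u_r\>=\NN^{u_{r'}}_{r'}(\mu)-\NN^{u_{r'}}_r(\mu)+\int_r^{r'}\big[\<\mu_\tau^{\otimes n},L_nu_{r'}\>-\<\mu_r^{\otimes n},L_nu_\tau\>\big]d\tau .
\]
Sum this over a subdivision of $[s,t]$. The martingale increments are centered given the past at time $s$. The function $(r,\tau)\mapsto\<\mu_r^{\otimes n},L_nu_\tau\>$ is continuous and has an integrable bound, so the sum of the integrals tends to $0$ in $L^1(\Omega)$ with the mesh. Denoting the filtration by $(\mathcal G_t)$, we obtain
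\[
\E\big[\<\mu_t^{\otimes n},\xi\>\,\big|\,\mathcal G_s\big]=\<\mu_s^{\otimes n},e^{(t-s)L_n}\xi\>.
\]
Formula \eqref{mixed} follows by conditioning successively at the times $t_{k-1},\dots,t_1,0$.
\end{proof}

\subsection{Limit SPDE}

Let $W^k=\<W,e_k\>$. Since $\Theta=\div K_\sharp-\Gamma$, equation \eqref{spde} means that
\begin{equation}\label{weak}
d\<\rho,\xi\>=\<\rho,L_1\xi\>\,dt-\sqrt2\sum_k\<\rho,\zeta_k\cdot\nabla\xi\>\,dW^k,\qquad\xi\in C^\infty(\T^N).
\end{equation}

\begin{proposition}\label{prop:spde}
\begin{enumerate}
\item[(a)] A solution of \eqref{weak} such that $\sup_t\|\rho_t\|_{L^1}$ has moments of all orders solves the hierarchy.
\item[(b)] For $\rho_{\mathrm{in}}\in L^2$, such a solution exists, with paths in $C([0,T];L^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:cov}, the covariation of $\<\rho,\xi_i\>$ and $\<\rho,\xi_j\>$ has time derivative
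\[
2\iint H(x,y):\nabla\xi_i(x)\otimes\nabla\xi_j(y)\,\rho(x)\rho(y)\,dx\,dy .
\]
It\^o's formula for $\prod_i\<\rho,\xi_i\>$ then says that $\NN^\xi(\rho)$ is a martingale for $\xi=\xi_1\otimes\dots\otimes\xi_n$. Such products span a dense subspace of $C^2(\T^{nN})$.

(b) Put $\mathcal Au=\div(K_\sharp\nabla u+\Theta u)$ and $\mathcal B_ku=\sqrt2\div(u\zeta_k)$. By Lemma~\ref{lem:cov}, the linear maps $\mathcal A\colon H^1\to H^{-1}$ and $(\mathcal B_k)\colon H^1\to\ell^2(L^2)$ are bounded, and
\[
2\<\mathcal Au,u\>+\sum_k\|\mathcal B_ku\|_{L^2}^2\le-2\|\nabla u\|_{L^2}^2+C\|u\|_{L^2}\|u\|_{H^1}\le-\|u\|_{H^1}^2+C'\|u\|_{L^2}^2 .
\]
Under these conditions, the variational theory \cite[Theorems~4.2.4 and~4.2.5]{PR} provides a solution of $d\rho=\mathcal A\rho\,dt+\sum_k\mathcal B_k\rho\,dW^k$ with paths in $C([0,T];L^2)\cap L^2(0,T;H^1)$, together with It\^o's formula for $y=\|\rho\|_{L^2}^2$. The drift of $y$ is at most $C'y$. Since $\<\mathcal B_k\rho,\rho\>=2^{-1/2}\int\rho^2\div\zeta_k$, its quadratic variation grows at rate at most $Cy^2$. The Burkholder and Gronwall inequalities now show that $\sup_ty_t$ has moments of all orders.
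\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Let $\rho$ be the solution given by Proposition~\ref{prop:spde}(b), and let $\mu$ be a limit point of $(\rho^\eps)$. Both solve the hierarchy and start from $\rho_{\mathrm{in}}$. By \eqref{mixed}, the random vectors $(\<\mu_{t_j},\xi_j\>)_j$ and $(\<\rho_{t_j},\xi_j\>)_j$ have the same moments. The first one is bounded, so they have the same law. Hence $\mu$ and $\rho$ have the same law, and $\rho^\eps\to\rho$ in law by tightness.

In particular $\rho\ge0$. Its mass is constant, by \eqref{weak} with $\xi=1$, so $\rho$ is a weak-$L^1$ martingale solution. Any other one solves the hierarchy by Proposition~\ref{prop:spde}(a), and therefore has the same law. Finally, the difference $u$ of two solutions on the same basis satisfies \eqref{weak}, and so solves the hierarchy with $u_0=0$. Then \eqref{mixed} gives $\E\<u_t,\xi\>^2=0$, which is pathwise uniqueness.
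\end{proof}

\section{A bound in $L^2$}\label{sec:L2}

\begin{proposition}\label{prop:L2}
There are $\eps_0>0$ and $C$ such that $\E\sup_{t\le T}\|\rho^\eps_t\|_{L^2}\le C\|f^\eps_{\mathrm{in}}\|_*$ for $\eps\le\eps_0$.
\end{proposition}

This implies Theorem~\ref{th:main}(ii). Indeed, on a ball of $L^2$ the tails of the Fourier series are uniformly small in $H^{-\sigma}$ for every $\sigma>0$. The proof of Proposition~\ref{prop:tight} then gives continuity and tightness in $H^{-\sigma}$, and part (i) identifies the limit.

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
We use the time variable of \eqref{kin}, with $t\le T_\eps=T/\eps^2$, and write $\rho_t=\rho(f_t)$. In the LB case, a flight becomes \emph{long} when its age reaches $a_\eps=\eps^{-1/4}$, and $\tau$ is the first time this happens. In the FP case, $\tau=\infty$.\medskip

\textbf{Step 1. The Jacobian.} Fix $V_0=v$, and use the same collision noise for all starting points $X_0=x$. As long as $J=\det\nabla_xX$ is positive, the matrix $U=\nabla_xV(\nabla_xX)^{-1}$ satisfies
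\[
\dot J=\eps J\tr U,\qquad\dot U=\nabla\bar E_t(X)-\eps U^2-(2-b)U,\qquad U_0=0 .
\]
In the LB case, $U$ is also reset to $0$ at each collision. While $\eps|U|^2\le1$, we have $\frac d{dt}|U|\le C-(2-b)|U|$, hence $|U|\le Ca_\eps$ up to time $\tau$. Since $\eps a_\eps^2\to0$, a continuity argument shows that, for small $\eps$,
\begin{equation}\label{Usmall}
\eps|U_t|^2\le1\quad\text{and}\quad J_t>0\qquad\text{for all }t\le\tau .
\end{equation}
The map $x\mapsto X_t$ is then a local diffeomorphism of $\T^N$ homotopic to the identity, hence a diffeomorphism. It sends a density $h$ to a density $(X_t)_\#h$ whose squared $L^2$ norm is $\int h^2J_t^{-1}dx$.\medskip

\textbf{Step 2. A supermartingale.} Write $\D Z$ for the drift of a process $Z$ up to time $\tau$, in the filtration of the force and the collision noise. Put
\[
z=\tr U+\div R_0(\bar E_t)(X),\qquad Y=|U|^2+|V|^2,\qquad\Psi=1-\eps z+\kappa\eps^2Y,
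\]
where $\kappa>0$ will be chosen below. For both collision operators,
\[
\D U=\nabla\bar E_t(X)-U-\eps U^2,\qquad\D\big[\div R_0(\bar E_t)(X)\big]=-\div\bar E_t(X)+\eps V\cdot\nabla\div R_0(\bar E_t)(X).
\]
The second formula, and its products with absolutely continuous factors below, follow from Lemma~\ref{lem:product} with $\ell_t$ a multiple of $\delta_{X_t}$. The lemma is applied with the collision noise frozen, which makes $\tau$ deterministic and $V$ bounded. Using \eqref{Usmall}, we obtain
\[
|\D z+\tr U|\le C\eps(1+Y),\qquad\D Y\le C(1+Y^{1/2})-Y\le C'-Y/2 .
\]
Consequently, with $C_1$ independent of $\kappa$,
\[
J\,\D(\Psi/J)=\D\Psi-\eps\Psi\tr U\le\eps^2\Big[C_1(1+Y)+\kappa(C'-Y/2)+\kappa\eps|\tr U|\,Y\Big].
\]
Take $\kappa=4C_1$. For small $\eps$, \eqref{Usmall} gives $\eps|\tr U|\le1/4$ and $\Psi\ge1/2$, so the right-hand side is at most $C_2\eps^2\Psi$. Thus $e^{-C_2\eps^2t}\Psi_t/J_t$, stopped at $\tau$, is a positive supermartingale. Its initial value is at most $C(1+|v|^2)$.

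Integrating it against $f^\eps_{\mathrm{in}}(x,v)^2dx$ gives a non-negative supermartingale $Z$. The maximal inequality $\P(\sup Z>r)\le\E Z_0/r$ implies $\E\sup Z^{1/2}\le2(\E Z_0)^{1/2}$. Suprema over rational times suffice here, since $J$ is continuous. By Step~1,
\[
\E\sup_{t\le\tau\wedge T_\eps}\|(X_t)_\#f^\eps_{\mathrm{in}}(\cdot,v)\|_{L^2}\le C(1+|v|)\,\|f^\eps_{\mathrm{in}}(\cdot,v)\|_{L^2}.
\]
Let $\hat\rho_{s,t}[\phi]$ be the spatial density at time $t$, given the force, of particles that start a flight at time $s$ with density $\phi(x,v)$ and are killed as soon as a flight becomes long. Integrate the last estimate in $v$, and use the Minkowski and Cauchy-Schwarz inequalities. This gives the case $s=0$ of
\begin{equation}\label{short}
\E\sup_{s\le t\le T_\eps}\|\hat\rho_{s,t}[\phi]\|_{L^2}\le C\,\E\|\phi\|_* .
\end{equation}
The same argument, conditionally on $\F_s$, proves \eqref{short} for every $s$ and every $\F_s$-measurable $\phi\ge0$. In the FP case no particle is killed, and the proof is finished.\medskip

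\textbf{Step 3. Long flights in the LB case.} Let $\Pi_{s,t}\phi$ be the spatial density obtained by transporting $\phi$ from $s$ to $t$ without collisions. This transport preserves $dx\,dv$ and changes velocities by at most $\mathtt R(t-s)$. By the Cauchy-Schwarz inequality in $v$,
\[
\|\Pi_{s,t}\phi\|_{L^2}\le C(1+t-s)^{(N+3)/2}\|\phi\|_*\le C'e^{(t-s)/2}\|\phi\|_* .
\]
Duhamel's formula reads
\begin{equation}\label{duhamel}
\rho_t=e^{-t}\Pi_{0,t}f^\eps_{\mathrm{in}}+\int_0^te^{-(t-s)}\Pi_{s,t}(\rho_sM)\,ds .
\end{equation}
Expanding it according to the number of collisions gives $\|\rho_t\|_{L^2}\le Ce^{Ct}\|f^\eps_{\mathrm{in}}\|_*$. So $\Sigma=\sup_{t\le T_\eps}\|\rho_t\|_{L^2}$ has a finite expectation.

Let $h_t$ be the part of \eqref{duhamel} in which the current flight has age at least $a_\eps$. Then
\[
\|h_t\|_{L^2}\le Ce^{-a_\eps/2}\big(\|f^\eps_{\mathrm{in}}\|_*+\Sigma\big).
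\]
At time $t$, a particle has had no long flight, or is on a long flight, or else ended its last long flight by a collision at some time $s\le t$. Collisions occur at rate one, so
\[
\rho_t=\hat\rho_{0,t}[f^\eps_{\mathrm{in}}]+h_t+\int_0^t\hat\rho_{s,t}[h_sM]\,ds .
\]
By \eqref{short},
\[
\E\Sigma\le C\|f^\eps_{\mathrm{in}}\|_*+C\eps^{-2}e^{-a_\eps/2}\big(\|f^\eps_{\mathrm{in}}\|_*+\E\Sigma\big).
\]
Since $\eps^{-2}e^{-a_\eps/2}\to0$, the term $\E\Sigma$ on the right is absorbed for small $\eps$.
\end{proof}

\appendix

\section{Necessity of the amendments}\label{app}

The examples follow the order of Remark~\ref{rk:original}.

\paragraph{Uniform moments.}
Take $Q=Q_{\mathrm{FP}}$, $\bar E=0$ and $f^\eps_{\mathrm{in}}=\rho_{\mathrm{in}}(x)M(v-w/\eps)$ with $w\in\R^N$. Each datum has finite moments, and $\rho^\eps_0=\rho_{\mathrm{in}}$. The trajectories show that, at time $t=\eps$, the density $\rho^\eps_t$ tends weakly to $\rho_{\mathrm{in}}(\cdot-w)$. If this differs from $\rho_{\mathrm{in}}$, there is no uniform convergence to a continuous path.

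\paragraph{Topology.}
Take $Q=Q_{\mathrm{LB}}$ and $\bar E=0$. There is a function $h\ge0$ in $L^1(\T^N)\setminus H^{-N/2}$. Otherwise $L^1$ would embed continuously in $H^{-N/2}$, by the closed graph theorem, and that space would contain the Dirac mass, which it does not. Put
\[
f^\eps_{\mathrm{in}}(x,v)=\kappa_\eps\,h(x+\eps v)M(v).
\]
The function $\rho(f^\eps_{\mathrm{in}})$ is smooth, so \eqref{data} holds with $\rho_{\mathrm{in}}=0$ if $\kappa_\eps>0$ tends to zero fast enough. Keeping only the particles that have not collided, we find $\rho^\eps_t\ge e^{-1}\kappa_\eps h$ at $t=\eps^2$. The operator $(1-\Delta)^{-N/4}$ has a positive kernel. Hence, for every $\eps$, this density lies outside $H^{-N/2}$, and in particular outside $H^{-1}$ if $N\ge2$.

For $Q=Q_{\mathrm{FP}}$ and $\bar E=0$, take
\[
f^\eps_{\mathrm{in}}(x,v)=\eps^3M\Big(v+\frac{x}{(1-e^{-1})\eps}\Big),\qquad x\in[-\tfrac12,\tfrac12)^N .
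\]
Again \eqref{data} holds with $\rho_{\mathrm{in}}=0$. At $t=\eps^2$, the density $\rho^\eps_t$ is a periodized Gaussian of mass $\eps^3$ and width proportional to $\eps$. Its squared $H^{-1}$ norm is at least $c\,\eps^{8-N}$, which does not tend to zero when $N\ge8$.

\paragraph{Drift.}
Let $N=2$ and identify $\R^2$ with $\mathbb C$. Let $a$ be a smooth real function on $\T^2$ such that $a^2$ is not constant, and let $\nu$ be the uniform law on $\{a,ia,-a,-ia\}$. Let the force be multiplied by $i$ at rate $1$, and redrawn with law $\nu$ at rate $2$. The law $\nu$ is invariant and centered. Using the same clocks and draws for two copies gives \eqref{coupling} with $\gamma(t)=2\mathtt Re^{-2t}$. We have $\E E_t(\e)=e^{(i-3)t}\e$, so that
\[
G(\e)=\frac{\e}{(3-i)(4-i)}=\frac{11+7i}{170}\,\e,\qquad\Theta'=\frac7{340}\big(\partial_2(a^2),-\partial_1(a^2)\big)\ne0 .
\]
Choose a smooth $\rho_{\mathrm{in}}>0$ with $\div(\Theta'\rho_{\mathrm{in}})\not\equiv0$, and take $f^\eps_{\mathrm{in}}=\rho_{\mathrm{in}}M$. Removing $\Theta'$ from \eqref{ThetaD} changes the derivative of $\E\rho_t$ at $t=0$ by $\div(\Theta'\rho_{\mathrm{in}})$. The equation without $\Theta'$ therefore does not describe the limit of $\rho^\eps$.

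\begin{thebibliography}{99}

\bibitem{Al} D.~Aldous. Stopping times and tightness. \emph{Ann. Probab.} 6 (1978), 335--340.

\bibitem{CV} N.~Caillerie and J.~Vovelle. Diffusion-approximation for a kinetic equation with perturbed velocity redistribution process. \emph{Ann. Appl. Probab.} 31 (2021), 1299--1335.

\bibitem{DH} D.~A. Dawson and K.~J. Hochberg. Wandering random measures in the Fleming-Viot model. \emph{Ann. Probab.} 10 (1982), 554--580.

\bibitem{DHM} A.~Debussche, B.~Hug and E.~M\'emin. From random advection to transport noise and the LU framework for the Navier-Stokes equations. arXiv:2611.05050.

\bibitem{DRV} A.~Debussche, A.~Rosello and J.~Vovelle. Diffusion-approximation for a kinetic spray-like system with random forcing. arXiv:2005.09374.

\bibitem{DV} A.~Debussche and J.~Vovelle. Diffusion-approximation in stochastically forced kinetic equations. \emph{Tunisian J. Math.} 3 (2021), 1--53. Our comments refer to the text of arXiv:1707.07874.

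\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FFS} G.~Falkovich, A.~Fouxon and M.~G. Stepanov. Acceleration of rain initiation by cloud turbulence. \emph{Nature} 419 (2002), 151--154.

\bibitem{Fa} A.~C. Fannjiang. Convergence of passive scalars in Ornstein-Uhlenbeck flows to Kraichnan's model. arXiv:math-ph/0209011.

\bibitem{Kunita} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{Kushner} H.~J. Kushner. \emph{Approximation and Weak Convergence Methods for Random Processes, with Applications to Stochastic Systems Theory}. MIT Press, 1984.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{LR} Y.~Le Jan and O.~Raimond. Flows, coalescence and noise. \emph{Ann. Probab.} 32 (2004), 1247--1315.

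\bibitem{MX} Z.-M. Ma and K.-N. Xiang. Superprocesses of stochastic flows. \emph{Ann. Probab.} 29 (2001), 317--343.

\bibitem{PSV} G.~C. Papanicolaou, D.~Stroock and S.~R.~S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\bibitem{PR} C.~Pr\'ev\^ot and M.~R\"ockner. \emph{A Concise Course on Stochastic Partial Differential Equations}. Lecture Notes in Math. 1905, Springer, 2007.

\end{thebibliography}

\end{document}
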